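\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Cancellation exponents and dimensions of structures with arbitrary signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relation $\kappa=(d-D)/2$ between the cancellation exponent of a field in
dimension $d$ and the dimension $D$ of its structures is usually argued by
assuming uncorrelated signs. It is proved here without any assumption on the
signs. For $N$ structures placed independently and isotropically in a unit box,
the relation holds simultaneously for all $2^N$ sign patterns, with a universal
prefactor, wherever cancellations occur at scales well between the spacing of
the structures and the critical scale $l_c\simeq N^{-1/d}$. This range is sharp:
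above $l_c$, the same structures display any exponent in $(0,d-D/2)$ for a
suitable choice of signs. Moreover, the critical scale is determined for the
partition functions of all higher orders.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Thin structures of both signs dominate the small scales of turbulent flows. In
magnetohydrodynamics (MHD) they are mainly current and vorticity
sheets~\cite{uritsky}, and in neutral fluids they are vortex filaments. When
such a field is averaged over a box, neighboring structures partly cancel. The
cancellation exponent $\kappa$ of Ott {\it et al.}~\cite{ott} measures how fast
this happens as the box grows. Sorriso-Valvo {\it et al.}~\cite{sv} computed it
in two-dimensional MHD, and proposed that for structures of dimension $D$ in a
space of dimension $d$ it takes the value
\begin{equation}
\kappa_0=\frac{d-D}{2}\ .
\label{law}
\end{equation}
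Their argument is heuristic. The field is taken to be smooth in $D$ directions
and uncorrelated in the others, so that $m$ structures carry a net flux of order
$\sqrt m$. There is little reason for a flow to satisfy this assumption, since
the signs and the positions of its structures result from the same dynamics.

We show in this paper that the assumption on the signs can be removed
altogether, and we find the scales at which this is possible. We consider $N$
structures of any dimension $0<D<d$, placed independently and isotropically.
Their signs are chosen afterwards, by any rule, with full knowledge of the
geometry. Between the spacing $l_S=N^{-1/(d-D)}$ and the critical scale
$l_c\simeq N^{-1/d}$, the partition function $\chi$ is shown to obey,
asymptotically and for every such choice,
\[
\max\{\chi(l_c),\chi_0(l)\}\le\chi(l)\le\chi(l_c)+\chi_0(l)\ ,
\]
where $\chi_0(l)\propto l^{-\kappa_0}$ is the Gaussian value. The signs can thus
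add a plateau, but they can change neither the exponent nor its prefactor. Above
$l_c$ the situation is reversed, and the signs alone can produce a whole
interval of exponents.

In Section~\ref{sec2} we give the definitions and review earlier work.
Section~\ref{sec3} introduces the model, its typical scales and two estimates
that are uniform in the signs. The scaling law is proved at all orders in
Section~\ref{sec4}, and the optimality of its range in Section~\ref{sec5}. In
Section~\ref{sec6} we discuss the results and extend them to rough structures.

\section{Signed measures and their partition functions}
\label{sec2}

Let $J$ be a zero-mean field, or signed measure, on the periodic box
$\T=\mathbb R^d/\mathbb Z^d$, $d\ge2$. For $d=2$, any such $J$ is the current of
a periodic solenoidal field $\bf b$. We use the nested grids of half-open cubes
$Q_i(l)$, and all box sizes $l$ are powers of $1/2$. Let $E_l$ be the operator
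that replaces a field by its average on each box, and put $J_l=E_lJ$. We write
$\la f,g\ra=\int_\T fg$, and $\|\cdot\|_q$ for the $L^q(\T)$ norm; for a measure,
$\|J\|_1$ is its total variation. The partition function of order $q\ge1$ is
\begin{equation}
\chi_q(l)=\sum_i\left|\frac{J(Q_i(l))}{\|J\|_1}\right|^q
=l^{d(q-1)}\,\frac{\|J_l\|_q^q}{\|J\|_1^q}\ .
\label{chi}
\end{equation}
The cancellation exponent is defined by $\chi(l)\equiv\chi_1(l)\sim l^{-\kappa}$.
Since the denominator does not depend on $l$, it is enough to study $\|J_l\|_q$.
This quantity is nonincreasing in $l$, because $E_l$ contracts every $L^q$ norm.

The exponent $\kappa$ has been related to the scaling of field increments in
Refs.~\cite{vain,bert}, and this relation has been tested at high Reynolds
number in Ref.~\cite{zhai}. Cancellation analysis has also been applied to
models of two-dimensional MHD~\cite{graham}, to helicity~\cite{imazio}, to Hall
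MHD~\cite{martin} and to solar active regions~\cite{flare}. Where a dimension is
inferred from $\kappa$, it rests on the argument of Ref.~\cite{sv} or on
variants of it. On the rigorous side, Gaussian limits are known for Poisson
superpositions of extended objects~\cite{kaj}, and of lines in
particular~\cite{gass}, with weights that are not adapted to the configuration.
We know of no earlier proof of Eq.~(\ref{law}) for arbitrary signs.

Statements that hold for all coefficients at once are familiar in
high-dimensional geometry. Our results are in the spirit of the theorems of
Kashin and Bourgain~\cite{kashin,bourgain}, and of the fact that all projections
of a large Gaussian sample look Gaussian~\cite{bickel}. Euclidean norms for
matrices with independent columns are studied in Refs.~\cite{bartl,plan}. Here
the columns are the box fluxes of one structure. They are very sparse, their
entries are strongly dependent, and the relevant norm is not Euclidean.

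We shall use four standard inequalities~\cite{LT,rosenthal,BLM}. First, let
$f_1,\dots,f_N$ be independent copies of a bounded random vector $f$, let
$\mathcal G$ be a bounded set, and let $\varepsilon_n$ be independent fair signs.
Symmetrization and contraction give
\begin{equation}
\E\sup_{g\in\mathcal G}\sum_n|\la f_n,g\ra|\le
N\sup_{g\in\mathcal G}\E|\la f,g\ra|
+4\,\E\sup_{g\in\mathcal G}\Big|\Big\la\sum_n\varepsilon_nf_n,g\Big\ra\Big|\ .
\label{SC}
\end{equation}
Second, for independent centered variables $X_n$ and $t\ge2$, Rosenthal's
inequality bounds $\E|\sum X_n|^t$ by
$C_t[(\sum\E X_n^2)^{t/2}+\sum\E|X_n|^t]$. Third, for a function $Y$ of
independent variables, the Efron--Stein inequality gives
${\rm Var}\,Y\le\sum_n\E(Y-Y_n)^2$ whenever $Y_n$ does not depend on the $n$th
variable. Finally, by Talagrand's inequality, a convex $\Gamma$-Lipschitz
function of independent fair signs deviates from its mean by more than $t$ with
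probability at most $Ce^{-ct^2/\Gamma^2}$, with absolute constants.

\section{The model field and its typical scales}
\label{sec3}

Fix $0<D<d$, and put $l_S=N^{-1/(d-D)}$. The structures
$\sigma_1,\dots,\sigma_N$ are independent copies of a random nonnegative measure
$\sigma$ on $\T$. Its law may depend on $N$, but it satisfies the following
conditions with a fixed constant $C_0$.
\begin{itemize}
\item[(i)] The law of $\sigma$ is invariant under translations.
\item[(ii)] The mass of $\sigma$ is at least $1/C_0$, every ball of radius $\rho$
has mass at most $C_0\rho^D$, and for $l\ge l_S$ the support meets at most
$C_0l^{-D}$ boxes of size $l$.
\item[(iii)] The spectrum $S(k)=\E|\hat\sigma(k)|^2$ obeys
$S(k)\le C_0|k|^{-D}$ for $k\in\mathbb Z^d\setminus\{0\}$.
\end{itemize}
Below, $C$ and $c$ are positive constants that depend only on $d$, $D$, $C_0$
and the order $q$, unless a subscript shows otherwise. The symbol $\asymp$ means
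equality up to such constants.

Condition (ii) says that the structures have dimension $D$. Condition (iii)
expresses isotropy, and places no restriction on their shape. To see this, take
any measure $\sigma^0$ in the ball of radius $1/16$ of $\mathbb R^d$ that gives
mass $\asymp\rho^D$ to the balls of radius $\rho\le1$ centered on its support. It
may be a curved filament, a piece of a sheet or a self-similar fractal. Rotate
it uniformly at random, dilate it by a factor uniform in $[1,2]$, and translate
it uniformly. Then (i) and (ii) hold, and
\[
S(k)\le\frac{C}{|k|^d}\int|\hat\sigma^0(\xi)|^2e^{-\pi|\xi|^2/|k|^2}d\xi
=C\iint e^{-\pi|k|^2|x-y|^2}d\sigma^0(x)\,d\sigma^0(y)\le C|k|^{-D}\ ,
\]
a classical estimate~\cite{strichartz}. The conditions persist if the mass is
multiplied by a factor $\asymp1$. They also persist if the structure is thickened
by convolution with a probability density of width at most $l_S$.

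Given amplitudes $a\in[-1,1]^N$, the field is
\begin{equation}
J=J^a=\sum_{n=1}^Na_n\bar\sigma_n\ ,
\end{equation}
where $\bar\sigma_n$ is $\sigma_n$ minus its spatial mean. The amplitudes may
depend on the whole configuration. Condition (ii) gives
$\|E_l\sigma\|_\infty\le Cl^{D-d}$ and $\|E_l\sigma\|_1\asymp1$. Together with
the Cauchy--Schwarz inequality on the occupied boxes, this yields, for
$l\ge l_S$,
\begin{equation}
\|E_l\sigma\|_2\asymp l^{-\kappa_0}\ ,\qquad
A(l)\equiv\big(N\,\E\|E_l\sigma\|_2^2\big)^{1/2}
\asymp\sqrt N\,l^{-\kappa_0}=N\left(\frac{l}{l_S}\right)^{-\kappa_0}.
\label{A}
\end{equation}
At small scales, $A(l)$ is the r.m.s.\ value that independent signs would give to
$J_l$. A box meets of order $Nl^{d-D}$ structures, so $l_S$ is the scale at which
cancellations begin. To define the other typical scales, put $p=\max\{q,2\}$,
and let $l_q$ be the smallest box size not less than $N^{-1/(d-D+2D/p)}$. Then
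\begin{equation}
A(l_q)\asymp N\,l_q^{D/p}\ ,\qquad
l_q=l_c\asymp N^{-1/d}\quad\hbox{for }1\le q\le2\ .
\label{lq}
\end{equation}
Thus $l_c$ is the scale at which there are as many boxes as signs. The main
cases are listed in Table~\ref{table}.

We now separate the large-scale part of the field. Fix a radial Schwartz
function $\phi$ with $0\le\hat\phi\le1$, $\hat\phi=1$ on $|\xi|\le1$ and
$\hat\phi=0$ on $|\xi|\ge2$. Let $P_R$ be the filter with multiplier
$\hat\phi(Rk)$. For $l_S\le l\le R\le1$ we put $A=A(l)$ and
\begin{equation}
f_n=E_l(1-P_R)\sigma_n\ ,\quad F^a=\sum_na_nf_n\ ,\quad
\beta=(l_S/l)^{\kappa_0}\ ,\quad W=NR^{D/p}\ .
\label{def}
\end{equation}
We write $f$ for a generic $f_n$. By (ii), $\|P_R\sigma\|_\infty\le CR^{D-d}$ and
$\|P_R\sigma\|_1\le C$, so that $\|P_R\sigma\|_2\le CR^{-\kappa_0}$. It follows
that
\begin{equation}
\|f\|_\infty\le C\beta A\ ,\qquad
\|f\|_2=\|E_l\sigma\|_2\big[1+O\big((l/R)^{\kappa_0}\big)\big]\ .
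\label{size}
\end{equation}
By (i), we also have $\E f(x)^2=\E\|f\|_2^2$ and $\E|f(x)|\le C$ at every point.
Averaging over the translations of $\sigma$ and using (iii), we find for any $g$
\begin{equation}
\E|\la f,g\ra|^2=\sum_kS(k)\,[1-\hat\phi(Rk)]^2\,|\widehat{E_lg}(k)|^2
\le CR^D\|g\|_2^2\ .
\label{weak2}
\end{equation}
In words, a typical structure is almost orthogonal to any given small-scale
pattern. Riesz--Thorin interpolation with $\E|\la f,g\ra|\le C\|g\|_1$ gives
\begin{equation}
N\,\E|\la f,g\ra|\le CW\|g\|_{p'}\ ,
\label{weakp}
\end{equation}
where a prime denotes the conjugate exponent. Note that
$\|g\|_{p'}\le\|g\|_2$.

The first uniform estimate limits the spatial concentration of $F^a$. Let
$\mathcal G$ be the set of functions, constant on the boxes of size $l$, with
$\|g\|_{(2p)'}\le1/A$ and $\|g\|_{p'}\le1/W$. It is the dual unit ball of the
norm $\inf\{\|F_1\|_{2p}/A+\|F_2\|_p/W:F=F_1+F_2\}$. The largest value of this
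norm among all the $F^a$ is therefore
$Y=\sup_{\mathcal G}\sum_n|\la f_n,g\ra|$. Rosenthal's inequality at each point,
with Eq.~(\ref{size}), gives $\E\|\sum\varepsilon_nf_n\|_{2p}\le CA$. Hence
$\E Y\le C$ by Eqs.~(\ref{SC}) and~(\ref{weakp}).

Let $Y_n$ be the same supremum without its $n$th term. Evaluating at a maximizer
for $Y$, we get $0\le Y-Y_n\le C\beta$ and $\sum_n(Y-Y_n)\le Y$. The
Efron--Stein inequality then gives ${\rm Var}\,Y\le C\beta$. Consequently,
outside an event of probability $C\beta$, every $a\in[-1,1]^N$ admits a
decomposition
\begin{equation}
F^a=F_1+F_2\ ,\qquad\|F_1\|_{2p}\le CA\ ,\qquad\|F_2\|_p\le CW\ .
\label{split}
\end{equation}

The second estimate says that no choice of amplitudes makes the structures
interfere appreciably:
\begin{equation}
\E\sup_{a\in[-1,1]^N}\Big|\,\|F^a\|_2^2-\sum_na_n^2\|f_n\|_2^2\,\Big|
\le CW(A+W)\ .
\label{orth}
\end{equation}
Indeed, $\sum_{n\ne m}a_na_m\la f_n,f_m\ra$ is four times the average, over all
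subsets $I$ of the indices, of the same sum restricted to $n\in I$, $m\notin I$.
Fix $I$, condition on the $f_m$ with $m\notin I$, and apply Eq.~(\ref{SC}) to the
set of all sums $\sum_{m\notin I}a_mf_m$. The mean supremum of the restricted sum
is at most
\[
CW\,\E\sup_a\|F^a\|_2
+4\,\E\sum_{m\notin I}\Big|\Big\la f_m,\sum_{n\in I}\varepsilon_nf_n\Big\ra\Big|\ .
\]
Equation~(\ref{SC}) for the unit ball of $L^2$ gives
$\E\sup_a\|F^a\|_2\le C(A+W)$. In the second term we average first over $f_m$,
and Eq.~(\ref{weakp}) bounds it by $CWA$. This proves Eq.~(\ref{orth}).

\section{Scaling properties of the signed measure for arbitrary signs}
\label{sec4}

We now fix an order $1\le q<\infty$ and a tolerance $0<\delta<1$, and consider
the scales
\begin{equation}
Kl_S\le l\le l_q/K\ .
\label{range}
\end{equation}
Put $r=l_q$ and $R=Mr$. The constant $M\ge1$ is chosen first, then $K$, and $N$
is taken large enough that $R\le1$. By Eq.~(\ref{lq}),
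\begin{equation}
W\asymp M^{D/p}A(r)\ ,\qquad\eta\equiv W/A(l)\asymp M^{D/p}(l/r)^{\kappa_0}\ .
\label{eta}
\end{equation}
Both $\beta$ and $\eta$ vary geometrically with the scale. The sum of
$\sqrt\beta+\sqrt\eta$ over the range (\ref{range}) is thus at most
$C_MK^{-\kappa_0/2}$, whatever $N$. At each scale we may therefore discard events
of probability $O(\sqrt\beta+\sqrt\eta)$: for large $K$, their union has
probability less than $\delta$.

Put $u_n=f_n/A$ and $V=\sum_nu_n^2$. For large $K$, Eq.~(\ref{size}) gives
$\|u_n\|_2^2\asymp1/N$, $\E V(x)=1+O(\eta)$ and ${\rm Var}\,V(x)\le C\beta^2$. By
Markov's inequality and Eq.~(\ref{orth}), we may assume that, for all $a$,
\begin{equation}
\Big|\,\Big\|\sum_na_nu_n\Big\|_2^2-\sum_na_n^2\|u_n\|_2^2\,\Big|\le\sqrt\eta\ ,
\qquad\|V-1\|_1\le\sqrt\beta+\sqrt\eta\ .
\label{good}
\end{equation}
We may also assume that Eq.~(\ref{split}) holds at each scale $l$ and at the
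scale $r$. At the scale $r$ it gives $\|E_rF^a\|_q\le CW$.

Let us first express the filtered part $H=P_RJ$ through box averages. The
Poincar\'e inequality on each box and Bernstein's inequality give
\[
\|E_lH-E_rH\|_q\le\|H-E_rH\|_q\le Cr\|\nabla H\|_q\le(C/M)\|H\|_q\ .
\]
We have $J_l=E_lH+F^a$ and $J_r=E_rH+E_rF^a$. For large $M$ it follows that
$\|H\|_q\le2\|E_rH\|_q\le2\|J_r\|_q+CW$. We can thus fix $M$, depending on
$\delta$, so that
\begin{equation}
\|J_l-J_r-F^a\|_q\le\delta\|J_r\|_q+C\eta A\ .
\label{reduce}
\end{equation}
With Eq.~(\ref{split}), this gives $\|J_l\|_q\le C(A+\|J_r\|_q)$.

For a lower bound, suppose that $\sum a_n^2\ge\alpha^2N$, and take $K$ large in
terms of $\alpha$. Equations~(\ref{good}) and~(\ref{split}) give
$\|F_1\|_2\ge c\alpha A$ and $\|F_1\|_4\le CA$. H\"older's inequality
$\|F_1\|_2\le\|F_1\|_1^{1/3}\|F_1\|_4^{2/3}$ then yields
$\|F^a\|_q\ge\|F_1\|_1-C\eta A\ge c\alpha^3A$. Since $\|J_r\|_q\le\|J_l\|_q$,
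Eq.~(\ref{reduce}) gives $c\alpha^3A\le3\|J_l\|_q+C\eta A$. We have proved the
following.

\begin{theorem}
\label{th1}
Assume {\rm(i)--(iii)}, and let $1\le q<\infty$ and $0<\alpha,\delta<1$. There is
a constant $K$ such that, for all large $N$, with probability at least
$1-\delta$,
\begin{equation}
c\alpha^3\big[A(l)+\|J_{l_q}\|_q\big]\le\|J_l\|_q\le
C\big[A(l)+\|J_{l_q}\|_q\big]
\label{main}
\end{equation}
simultaneously for all scales in the range {\rm(\ref{range})} and all
$a\in[-1,1]^N$ with $\sum a_n^2\ge\alpha^2N$.
\end{theorem}

Amplitudes may vanish. The theorem therefore also covers any subfamily that
contains a fixed fraction of the structures, however it is selected.

For pure signs, $a\in\{-1,1\}^N$, we can find the prefactor as well. We shall
show that $U=F^a/A$ has a nearly Gaussian distribution inside most boxes of size
$r$. The difficulty is that the failure probability for one sign pattern must be
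much smaller than $2^{-N}$. We use the product introduced by
McLeish~\cite{mcleish} for martingale limit theorems, but we set aside the
structures that perturb it too much, and control them with Eq.~(\ref{good}).

Fix $l$, a deterministic sign vector $a$ and a real number $\xi$, and reveal the
structures one at a time. Starting from $\Pi_0=1$, define
\begin{align*}
w_n&=i\xi a_nu_n\,\Pi_{n-1}\,{\bf1}\Big\{\sum_{m<n}u_m^2\le2\Big\}\ ,\\
\Delta_n&=\|E_r(\Pi_{n-1}+w_n)-1\|_2^2-\|E_r\Pi_{n-1}-1\|_2^2\\
&=2\,{\rm Re}\,\la w_n,\overline{E_r\Pi_{n-1}-1}\ra+\|E_rw_n\|_2^2\ .
\end{align*}
If $\Delta_n\le\sqrt\eta/N$, we accept the $n$th structure and set
$\Pi_n=\Pi_{n-1}+w_n$. Otherwise we reject it and set $\Pi_n=\Pi_{n-1}$. For
large $K$ we have $\|u_n\|_\infty\le1$, so that by construction
\begin{equation}
|\Pi_n|^2\le e^{3\xi^2}\ ,\qquad\|E_r\Pi_N-1\|_2^2\le\sqrt\eta\ .
\label{product}
\end{equation}

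Condition on the first $n-1$ structures. By Eq.~(\ref{weakp}), the first term of
$\Delta_n$ has mean absolute value at most $C_\xi\eta/N$. The second term equals
$r^{-d}\sum_i|\la w_n,{\bf1}_{Q_i(r)}\ra|^2$. By Eq.~(\ref{weak2}), its mean is
at most
\begin{equation}
C_\xi\,r^{-d}R^D/A^2\le C_\xi M^D\eta^2/N\ .
\label{second}
\end{equation}
The conditional probability of a rejection is thus at most
$C_{\xi,M}\sqrt\eta\le\eta^{1/3}$ for large $K$. Let $\theta>0$, and sum over the
sign vectors and the possible sets of rejected indices. The probability that
some sign vector suffers $\theta N$ rejections or more is at most
$4^N\eta^{\theta N/3}$. This is at most $\eta$ once $\eta^{\theta/6}\le1/4$ and
$\theta N\ge6$, so we may discard this event too.

Now take any sign vector. Let $U_I$ and $V_I$ be the sums $U$ and $V$ restricted
to the accepted structures. Equation~(\ref{good}), applied to the rejected ones,
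gives $\|U-U_I\|_2^2\le C\theta+\sqrt\eta$. We also have
$\|V-V_I\|_1\le C\theta$, and the set $\{V>2\}$ has volume at most $\|V-1\|_1$.
Outside this set, the expansion $\log(1+iy)=iy+y^2/2+O(|y|^3)$ gives
\[
\Pi_N=\exp\big[i\xi U_I+\xi^2V_I/2+O_\xi(\beta)\big]\ .
\]
Combining these facts with Eq.~(\ref{product}), we obtain, for all signs,
\begin{equation}
\big\|E_re^{i\xi U}-e^{-\xi^2/2}\big\|_1\le
C_\xi\big(\theta^{1/2}+\beta^{1/2}+\eta^{1/4}\big)\ .
\label{charac}
\end{equation}

Finitely many values of $\xi$ suffice. Indeed, fix $0<\tau<1$. The probability
laws with second moment at most $1/\tau$ form a compact set for the Wasserstein
distance of order one. On this set, the values of the characteristic function
are continuous and separate points. There are thus finitely many $\xi_j$ and a
number $\tau'>0$ such that any such law, if its characteristic function is within
$\tau'$ of $e^{-\xi_j^2/2}$ at each $\xi_j$, lies within $\tau$ of the standard
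Gaussian law.

Take $\theta$ small and then $K$ large. By Eq.~(\ref{charac}) and
$\|U\|_2\le C$, the distribution of $U$ in a box of size $r$ meets these
requirements, except for boxes of total volume $C\tau$. In each regular box,
couple $U$ optimally with a standard Gaussian variable $Z$; in the other boxes,
take $Z$ independent of $U$. By the Cauchy--Schwarz inequality,
$\|U-Z\|_1\le C\sqrt\tau$, where norms now include the average over $Z$.
Equation~(\ref{split}) gives $\|F_1/A-Z\|_1\le C(\sqrt\tau+\eta)$ and
$\|F_1/A-Z\|_{2p}\le C$. Since $q<2p$, interpolation shows that
$\|U-Z\|_q\le\delta/2$ for small $\tau$ and large $K$. With Eq.~(\ref{reduce}),
this proves the second result.

\begin{theorem}
\label{th2}
Assume {\rm(i)--(iii)}, and let $1\le q<\infty$ and $0<\delta<1$. There is a
constant $K$ such that, for all large $N$, the following holds with probability
at least $1-\delta$. For every sign vector and every scale in the range
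{\rm(\ref{range})}, a uniform point $x\in\T$ can be coupled with a standard
Gaussian variable $Z$, independent of the box of size $l_q$ containing $x$, so
that
\begin{equation}
\big\|J_l(x)-J_{l_q}(x)-A(l)Z\big\|_q\le\delta\big[A(l)+\|J_{l_q}\|_q\big]\ .
\end{equation}
\end{theorem}

For any real $t$, the mean of $|t+AZ|$ lies between the maximum and the sum of
$|t|$ and $\sqrt{2/\pi}\,A$. Taking $q=1$, we find for all signs
\begin{equation}
(1-3\delta)\max\{\chi(l_c),\chi_0(l)\}\le\chi(l)\le
(1+3\delta)\big[\chi(l_c)+\chi_0(l)\big]\ ,
\label{exact}
\end{equation}
where
\[
\chi_0(l)=\sqrt{\frac2\pi}\,\frac{A(l)}{\|J\|_1}
\asymp\frac{N}{\|J\|_1}\left(\frac{l}{l_S}\right)^{-(d-D)/2}.
\]
In particular, $\chi(l)\simeq\chi_0(l)$ at every scale of the range where
$\chi(l)\gg\chi(l_c)$. This condition can be read from the measured curve, and it
replaces the assumption of uncorrelated signs.

As an example, take straight isotropic current sheets in the plane, with zero
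thickness, unit strength, total length $\Lambda$ and negligible net current. For
$l\ll1$, averaging over positions and directions gives
$N\,\E\,\sigma(Q)^2\simeq(\Lambda/\pi)\int_Q\int_Q|x-y|^{-1}dx\,dy$. The integral
equals $c_2l^3$, with $c_2=4\ln(1+\sqrt2)-\frac43(\sqrt2-1)$. Hence
\[
\chi_0(l)\simeq\frac{\sqrt{2c_2}}{\pi}\,(\Lambda l)^{-1/2}
\simeq0.776\,(\Lambda l)^{-1/2}\ .
\]

\section{Cancellation exponents above the critical scales}
\label{sec5}

We now show that the scales $l_q$ are optimal. We begin with $1\le q\le2$, and
construct signs that give a prescribed exponent above $l_c$. We first build
amplitudes that act at a single scale, then superpose them, and finally round
them to signs.

Apply Eq.~(\ref{split}) with $p=2$ and $l=l_c$, for all dyadic $R\in[l_c,1]$.
There are $O(\log N)$ of these, and $\beta$ is of the order of a negative power
of $N$. With probability tending to one, we thus have
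\begin{equation}
\|E_l(1-P_R)J^a\|_2\le CNR^{D/2}
\label{upper}
\end{equation}
for all $a\in[-1,1]^N$ and all dyadic $l,R\in[l_c,1]$. We fix a configuration
with this property.

Let $B$ be a large power of two, let $l_c\le\rho\le1/B$ be a box size, and put
$R=B\rho$. The vectors $a$ with $P_RJ^a=0$ and $E_RJ^a=0$ form a subspace
$\mathcal K\subset\mathbb R^N$ of codimension $\nu\le CR^{-d}$. Let $g$ take
independent fair signs on the boxes of size $\rho$, and put
$y_n=\la E_\rho(1-P_R)\sigma_n,g\ra$. By Eq.~(\ref{size}), each $y_n$ has
variance $\asymp\rho^D$ for large $B$. Khintchine's inequality gives
$\Sigma\equiv\E_g|y|_1\ge cN\rho^{D/2}$, where $|\cdot|_1$ is the $\ell^1$ norm.

For fixed $z\in\mathbb R^N$, $|y-z|_1$ is a convex function of the signs of $g$,
and by symmetry its mean is at least $\Sigma$. By Eq.~(\ref{upper}), its
Lipschitz constant is at most $CNR^{D/2}\rho^{d/2}$. Talagrand's inequality shows
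that $|y-z|_1<\Sigma/2$ has probability at most $C\exp(-cB^{d-D}R^{-d})$. The
ball of radius $4\Sigma$ in $\mathcal K^\perp$ has a $(\Sigma/4)$-net of at most
$33^\nu$ points, and $|y|_1\le2\Sigma$ with probability at least $1/2$. Since
$D<d$, we can fix $B$, independently of $\rho$ and $N$, so that some $g$ has
$|y|_1\le2\Sigma$ and $|y-z|_1\ge\Sigma/2$ on the whole net. We also require
$B^{D/2}\ge2$.

The point of $\mathcal K^\perp$ closest to this $y$ has norm at most $4\Sigma$, so
its distance to $y$ is at least $\Sigma/4$. By duality, some
$a\in\mathcal K\cap[-1,1]^N$ has $\la J^a_\rho,g\ra=\sum a_ny_n\ge\Sigma/4$.
Together with Eq.~(\ref{upper}), this gives
\begin{equation}
J^a_{B\rho}=0\ ,\qquad\|J^a_\rho\|_1\ge cN\rho^{D/2}\ ,\qquad
\|J^a_l\|_2\le CN\rho^{D/2}\quad(l\ge l_c)\ .
\label{block}
\end{equation}

Now let $0<\kappa<d-D/2$. Let $a^{(j)}$ satisfy Eq.~(\ref{block}) at
$\rho_j=B^jl_c$, for all $j\ge0$ with $\rho_j\le1/B$, and put
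\[
\tilde a=\frac12\sum_j\pm B^{-j(\kappa+D/2)}a^{(j)}\ \in[-1,1]^N\ .
\]
Only the terms $j\ge i$ contribute at the scale $\rho_i$. We choose the signs in
decreasing order of $j$, using
$\max_\pm\|v_1\pm v_2\|_1\ge\|v_2\|_1$. Since $Nl_c^{D/2}\asymp A(l_c)$, we
obtain
\[
cA(l_c)B^{-i\kappa}\le\|J^{\tilde a}_{\rho_i}\|_1\le
\|J^{\tilde a}_{\rho_i}\|_2\le C_\kappa A(l_c)B^{-i\kappa}\ .
\]
By monotonicity, the same power law holds at all scales $l_c\le l\le B^{-2}$.

It remains to round $\tilde a$ to signs. We use the floating variables of Beck
and Fiala~\cite{BF}, moved by the random walk of Lovett and Meka~\cite{LM}.
Suppose that $m$ coordinates are free, that is, lie in $(-1,1)$. Choose the
finest grid with at most $m/4$ boxes, or no grid if $m<4$. Let the free
coordinates follow a standard Brownian motion in the subspace that preserves the
flux through each box of this grid. Freeze a coordinate when it reaches $\pm1$,
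and end the stage when at most $m/2$ coordinates remain free.

During the stage, the subspace has dimension at least $m/4$, while the squared
Euclidean norm of the vector can increase by at most $m$. The mean duration is
therefore at most $4$. By It\^o's isometry, the change in $J_l$ has mean squared
$L^2$ norm at most $4\sum_{\rm free}\|E_l\bar\sigma_n\|_2^2\le Cml^{D-d}$, and it
vanishes if $m\ge4l^{-d}$. Repeating the stages, we reach a sign vector $a$. The
bounds form a geometric series, so that for $l\ge l_c$
\[
\E\|J^a_l-J^{\tilde a}_l\|_2^2\le Cl^{D-2d}
\asymp A(l_c)^2(l/l_c)^{-2(d-D/2)}\ .
\]
Choose $\kappa<\kappa'<d-D/2$, multiply by $(l/l_c)^{2\kappa'}$ and sum over the
scales. Some outcome then has an error at most
$C_\kappa A(l_c)(l/l_c)^{-\kappa'}$ at every scale $l\ge l_c$. The upper bound on
$J^{\tilde a}_l$ is preserved. So is the lower bound once $l/l_c$ exceeds a
constant, and it extends down to $l_c$ by monotonicity. We have obtained the
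following.

\begin{theorem}
\label{th3}
Assume {\rm(i)--(iii)}, and let $0<\kappa<d-D/2$. With probability tending to one
as $N\to\infty$, there are signs such that
\[
c_\kappa A(l_c)(l/l_c)^{-\kappa}\le\|J_l\|_1\le\|J_l\|_2\le
C_\kappa A(l_c)(l/l_c)^{-\kappa}\qquad(l_c\le l\le c)\ .
\]
The exceptional event does not depend on $\kappa$.
\end{theorem}

For $\kappa>\kappa_0$, these signs give $\|J_l\|_2\ll A(l)$ as soon as
$l\gg l_c$. For $q\le2$, the scale $l_c$ in Theorems~\ref{th1} and~\ref{th2} is
thus optimal up to a constant factor.

For $q>2$ the law fails earlier, because the signs can concentrate the field on a
sparse set. Fix a small $\gamma>0$, and take box sizes $l\asymp N^\gamma l_q$ and
$r\asymp N^{2\gamma}l_q\le1$. Define $f$ by Eq.~(\ref{def}) with $R=Bl$. Let $g$
take independent values on the boxes of size $l$, equal to $+1$ or $-1$ with
probability $l^D/2$ each, and to $0$ otherwise. For fixed $\sigma$, the variable
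$y(\sigma)=l^{-D}\la f,g\ra$ is a sum of independent centered terms bounded by
$C$, and its variance is $\asymp1$. Hence $\E_ge^{|y|}\le C$. By the
Paley--Zygmund and Markov inequalities, we can fix one $g$ such that
\[
\E_\sigma y^2\ge c\ ,\qquad\E_\sigma e^{|y|}\le C\ ,\qquad\|g\|_1\le Cl^D\ .
\]

Put $T=3d\ln(1/l)$. Give each structure, independently, a sign whose conditional
mean is $y(\sigma_n)/T$ truncated to $[-1,1]$. Then $J$ is a sum of independent
terms, and its mean $\Psi=\E J$ satisfies $\|\Psi\|_\infty\le CN$. Rosenthal's
inequality gives
\begin{equation}
\E\|J_r-E_r\Psi\|_q\le\E\|J_l-E_l\Psi\|_q\le CA(l)\ .
\label{noise}
\end{equation}
Without the truncation, the mean would be $\Psi^*=(N/T)\E[y\bar\sigma]$. The
difference is negligible in what follows, since
$\|E_l(\Psi-\Psi^*)\|_\infty\le CNl^{-d}e^{-T}=CNl^{2d}$. By (i),
\[
\hat\Psi^*(k)=(N/T)\,l^{-D}S(k)\,[1-\hat\phi(Rk)]\,\hat g(k)\ .
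\]
Since $0\le\hat\phi\le1$, comparison with Eq.~(\ref{weak2}) gives
$\la\Psi^*,g\ra\ge(N/T)\,l^D\,\E y^2$. Dividing by $\|g\|_{q'}\le Cl^{D/q'}$, we
find
\begin{equation}
\|E_l\Psi\|_q\ge cNl^{D/q}/T\ .
\label{peak}
\end{equation}

On the other hand, (iii) gives $\|\Psi^*\|_2\le CNl^{D/2}$, and
$P_{2R}\Psi^*=0$. A function $v$ that is constant on the boxes of size $r$ obeys
$\|v(\cdot+z)-v\|_2^2\le C(|z|/r)\|v\|_2^2$, and hence
$\|v-P_{2R}v\|_2\le C(l/r)^{1/2}\|v\|_2$. Testing $\Psi^*$ against such functions
gives $\|E_r\Psi\|_2\le CNl^{D/2}(l/r)^{1/2}$. Interpolating with
$\|\Psi\|_\infty\le CN$, we get
\begin{equation}
\|E_r\Psi\|_q\le CNl^{D/q}(l/r)^{1/q}\ .
\label{flat}
\end{equation}
Finally, $Nl^{D/q}/A(l)\asymp N^{\gamma(\kappa_0+D/q)}$ and $T\le C\ln N$.
Equations~(\ref{noise})--(\ref{flat}) and Markov's inequality prove the last
result.

\begin{theorem}
\label{th4}
Assume {\rm(i)--(iii)}, let $q>2$, and let $\gamma>0$ be small. Take box sizes
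$l\asymp N^\gamma l_q$ and $r\asymp N^{2\gamma}l_q$. With probability tending to
one, there are signs such that
$\|J_l\|_q\ge N^{c\gamma}\,[A(l)+\|J_r\|_q]$.
\end{theorem}

Equation~(\ref{main}) therefore becomes false if $l_q$ is increased by any power
of $N$.

\section{Conclusion and discussion}
\label{sec6}

We have determined when the cancellation exponent is fixed by the geometry of
the structures alone. Between $l_S$ and $l_c$, every sign pattern that produces
cancellations gives $\kappa=(d-D)/2$, with the Gaussian prefactor. Above $l_c$,
the same structures can give any exponent in $(0,d-D/2)$. Higher orders were
proposed in Ref.~\cite{sv} as a finer probe of the geometry. For $q>2$ they are
in fact independent of the signs over a shorter range, which shrinks to $l_S$ as
$q\to\infty$.

Isotropy cannot be dropped. For parallel flat sheets that span the box, with
alternating signs, each box carries the net flux of at most one sheet. Then
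$\chi(l)\le Cl_S/l$, far below Eq.~(\ref{exact}).

In two dimensions, the critical scale has a familiar meaning. Take the structures
constructed in Section~\ref{sec3}, and smooth them over a width $l_S$, so that
they fill a finite fraction of the plane. With independent signs,
$\E\|J\|_2^2\asymp Nl_S^{D-2}=N^2$, while
$\E\|{\bf b}\|_2^2=N\sum_{k\ne0}S(k)/(2\pi|k|)^2\asymp N$. The Taylor microscale
of this reference field is thus $\lambda\asymp N^{-1/2}\asymp l_c$, for every
$D$. The exponents of Ref.~\cite{sv} were fitted above $\lambda$. To the extent
that the model describes that flow, converting them into dimensions requires
separate information on the signs, whereas a range well between $l_S$ and $l_c$
would require none.

The method also covers the relation $\kappa_h=(d-D)/2+1-h$, proposed in
Ref.~\cite{sv} for structures with a local scaling exponent $h$. Let
$1-D/2\le h\le1$, and let $\sigma$ now be a finite signed measure satisfying (i).
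In place of (ii) and (iii), assume that its flux through an occupied box scales
as $l^{D+h-1}$, in the sense that for $l_S\le l\le1$ and $k\ne0$
\begin{gather*}
\|E_l\sigma\|_\infty+\|P_l\sigma\|_\infty\le Cl^{D-d+h-1}\ ,\qquad
\|E_l\sigma\|_2\asymp l^{-\kappa_h}\ ,\\
\|P_l\sigma\|_2\le Cl^{-\kappa_h}\ ,\qquad S(k)\le C|k|^{-(D+2h-2)}\ .
\end{gather*}
Take $q\le2$, keep $l_S$, $l_c$ and $\beta$ unchanged, and put $W=NR^{D/2+h-1}$.
Then $A(l)\asymp\sqrt N\,l^{-\kappa_h}$ and
$\eta\asymp M^{D/2+h-1}(l/l_c)^{\kappa_h}$. Equation~(\ref{size}) holds with
$(l/R)^{\kappa_h}$ as its error term. Equation~(\ref{weak2}) holds with
$(W/N)^2$ in place of $R^D$, which gives Eq.~(\ref{weakp}) without interpolation.
The bound (\ref{second}) becomes
$C_\xi l_c^{-d}(\eta/N)^2\le C_\xi\eta^2/N$. Together with homogeneity, these
are the only properties of the structures used in the proofs of
Theorems~\ref{th1} and~\ref{th2}. Both theorems therefore remain valid for
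$q\le2$, and Eq.~(\ref{exact}) holds for all signs with the exponent $\kappa_h$.

Like the argument of Ref.~\cite{sv}, our analysis is kinematic and does not use
the MHD equations. The structures are placed independently and may cross, and we
have not estimated the constant $K$, so the results are asymptotic in the scale
separation. Theorem~\ref{th1} allows the correlations in position that arise by
selecting a subfamily. Whether the law survives the stronger correlations
produced by the folding of current sheets remains open.

\begin{table}[h]
\caption{Exponents and typical scales, up to constant factors, for $N$ structures
in a unit box. The exponent $\kappa_0$ applies between $l_S$ and $l_c$, and $l_4$
is the critical scale at fourth order. The last column gives exponents that the
signs can produce above $l_c$.}
\label{table}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
Structures&$d$&$D$&$\kappa_0$&$l_S$&$l_4$&$l_c$&$\kappa$ above $l_c$\\
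\hline
Planar current sheets&2&1&$1/2$&$N^{-1}$&$N^{-2/3}$&$N^{-1/2}$&$(0,3/2)$\\
Sheets in space&3&2&$1/2$&$N^{-1}$&$N^{-1/2}$&$N^{-1/3}$&$(0,2)$\\
Filaments in space&3&1&$1$&$N^{-1/2}$&$N^{-2/5}$&$N^{-1/3}$&$(0,5/2)$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
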